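\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Optimal cloning of stabilizer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of producing $t+r$ copies of an unknown stabilizer state of $n$ qudits of prime dimension $p$ from $t$ copies. We determine the optimal global fidelity for all $p$, $n$, $t$ and $r$ in terms of dual $q$-Krawtchouk weights, and we construct an optimal channel.

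The fidelity depends on $r$ only through an integer $h(r)$. For qubits $h(1),\dots,h(8)$ equal $1,2,3,3,4,4,4,4$, so that eight additional copies can be made as accurately as five. We show that cloning has a sharp threshold at $t=n$, that below the threshold the fidelity for one additional qubit copy is of order $2^{t-n}$, and we compute the limit curve in the critical window.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of approximate quantum cloning goes back to Bu\v{z}ek and Hillery \cite{BH}. The basic result is due to Werner \cite{Wer}, who showed that the best channel from $t$ to $t+r$ copies of an arbitrary pure state in dimension $D$ has global fidelity $\binom{D+t-1}{t}/\binom{D+t+r-1}{t+r}$. If the state is promised to lie in a smaller group orbit one can do better, see D'Ariano and Lo Presti \cite{DL} and Chiribella and Yang \cite{CY}. Recently Herasymenko, Lin, Verduyn Lunel and Grinko \cite{HLVG} studied cloning of structured families of pure states and found, among other results, the optimal cloner for phase states.

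Bansal, Caro and Mahajan \cite{BCM} asked how the cost of cloning compares with the cost of learning for structured families. For $n$-qubit stabilizer states they proved that making one additional copy from fewer than $\fl{n/3}$ copies has trace distance error at least $0.28-o(1)$. They suggest that Werner's analysis might be adapted to stabilizer states, but follow a different route. Learning is by now understood precisely. Chang, Caro, Larocca and West \cite{CCLW} showed that identification with error $\varepsilon$ takes $n+\log_2(1/\varepsilon)+O(1)$ copies. Hayashi and Lu \cite{HL} computed the optimal identification probability for qubits by diagonalising the Gram matrix of the $t$-fold tensor powers.

The lower bound of \cite{BCM} compares the identification probabilities for $t$ and $t+1$ copies. Combined with \cite{HL}, this argument places the threshold for cloning qubit states with small error at $n+O(1)$. It cannot show that the fidelity is small below the threshold, since both probabilities are then close to zero, and it does not identify the best cloner. As far as we know, the optimal fidelity has remained open outside the smallest cases, where it equals Werner's value. The difficulty is that the optimisation runs over all ancilla systems, while the spectrum of the average input state is far from flat.

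In this paper we solve this problem for all numbers of copies and every prime local dimension $p$. The optimal fidelity $F(t,r)$ is the squared Bhattacharyya coefficient of two explicit probability distributions on at most $2n+1$ points, see Theorem \ref{thm:main}. It depends on $r$ only through an integer $h(r)$, and up to absolute constants it equals
\begin{equation}\label{eq:Phi}
\Phi(t,r)=\prod_{l=1}^{h(r)}\frac{1}{1+p^{\,n+2-t-l}}.
\end{equation}
For qubits and $t=n-s$, $s\geq0$, one additional copy can thus be made with fidelity of order $2^{-s}$, whereas the state can be identified only with probability of order $2^{-s(s+3)/2}$, see \cite{HL}. So cloning and learning have the same threshold, but behave very differently below it. We do not address the circuit complexity of the optimal channel.

The paper is arranged as follows. In Section \ref{sec:stab} we recall the stabilizer states and compute the phases of their triple overlaps. In Section \ref{sec:overlap} we diagonalise a family of matrices that contains the entrywise powers of the Gram matrix. For qubits the spectrum of these powers was found by another method in \cite{HL}. We use the three-term recurrence of the dual polar graphs \cite{BCN,Sta} with a twisted parameter. We then prove that entrywise multiplication by the Gram matrix respects a total order on the eigenspaces. This is the main new ingredient, and it singles out the best ancilla. In Section \ref{sec:main} we prove the main theorem and derive the threshold and the limit curve.

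\section{The stabilizer states}\label{sec:stab}

Fix a prime $p$ and $n\geq1$, and put $\omega=e^{2\pi i/p}$. Let $D=p$ if $p$ is odd and $D=4$ if $p=2$. We write $[k]=(p^k-1)/(p-1)$, $\qb{d}{k}$ for the Gaussian binomial coefficient in base $p$, and $(x;q)_k=\prod_{l=0}^{k-1}(1-xq^l)$ as in \cite{GR}. Inner products are linear in the second variable.

Let $V=\F_p^{2n}$ with its symplectic form $[\cdot,\cdot]$, and let $W_v$, $v\in V$, be the Weyl operators on $(\C^p)^{\otimes n}$. They satisfy $W_v^p=1$ and $W_vW_{v'}=\omega^{[v,v']}W_{v'}W_v$, and $W_vW_{v'}$ is $W_{v+v'}$ times a $D$-th root of unity. For a Lagrangian subspace $L\subset V$ the operators $W_v$, $v\in L$, have $p^n$ joint eigenlines. Choosing a unit vector in each, we obtain an orthonormal basis $X_L$. The set of stabilizer states is $X=\bigcup_LX_L$, and $N=|X|$. For $\psi\in X_L$, $\phi\in X_{L'}$ we put $L_\psi=L$ and
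\[
\partial(\psi,\phi)=\partial(L,L')=n-\dim(L\cap L').
\]
We use the following standard facts, see \cite{Got,GNW,KG}.
\begin{enumerate}[(S1)]
\item The Weyl operators permute the lines of $X_L$ transitively, and the stabiliser of a line is $L$.
\item If every $W_v$, $v\in L_\psi\cap L_\phi$, has the same eigenvalue on $\psi$ and $\phi$, then $|\langle\psi,\phi\rangle|^2=p^{-\partial(\psi,\phi)}$. Otherwise $\langle\psi,\phi\rangle=0$.
\item Let $H$ be a hyperplane of $L_\psi$, and let $C_H$ be the joint eigenspace of the $W_v$, $v\in H$, that contains $\psi$. A Clifford unitary identifies $C_H$ with $\C^p$ and, up to phases, $X\cap C_H$ with the stabilizer states of one qudit. These form $p+1$ mutually unbiased bases, one for each Lagrangian containing $H$.
\end{enumerate}
If $\langle\psi,\phi\rangle\neq0$ we put $u(\psi,\phi)=\langle\psi,\phi\rangle/|\langle\psi,\phi\rangle|$. We call $\psi$ and $\phi$ \emph{neighbours} if they are not orthogonal and $\partial(\psi,\phi)=1$. Each neighbour of $\psi$ lies in exactly one $C_H$, and each $C_H$ contains $p^2$ of them. So $\psi$ has $\kappa=p^2[n]$ neighbours.

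\subsection{The parameters}
We call $w\in\Z$ \emph{exceptional} if $D$ divides $w$, and \emph{ordinary} otherwise. We put $e(w)=1$ in the first case and $e(w)=0$ in the second. For $p=2$ define
\[
\si(w)=2,1,2,3,4,3,2,1\quad\text{for}\quad w\equiv0,1,2,3,4,5,6,7 \pmod 8.
\]
For odd $p$, with $\eta$ the Legendre symbol, define
\[
\si(w)=\begin{cases}
2, & w \text{ ordinary and even},\\
2-\eta\bigl((-1)^{(w-1)/2}w\bigr), & w \text{ ordinary and odd},\\
3-\eta(-1)^{w/2}, & w \text{ exceptional and even},\\
3, & w \text{ exceptional and odd}.
\end{cases}
\]
By inspection we have, for every $p$,
\begin{equation}\label{eq:sigma}
\begin{gathered}
\si(1)=1,\qquad \si(2)=2,\qquad \si(-w)=\si(w),\qquad |\si(w+1)-\si(w)|=1,\\
\si(w\pm1)=\si(w)-1\quad\text{if $w$ is exceptional}.
\end{gathered}
\end{equation}
In particular $\si(w)\equiv w\pmod 2$, and $\si(w)\leq w$ for $w\geq1$. Finally we put
\begin{equation}\label{eq:params}
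\al_w=p^{2+e(w)-\si(w)/2},\qquad \be_w=p^{\si(w)/2},\qquad h(w)=\frac{w+\si(w)}{2}-e(w).
\end{equation}
Then $h(1)=1$, and $h(w)$ is an integer $\geq2$ for $w\geq2$.

\subsection{Triple overlaps}
Fix non-orthogonal $\psi,\phi\in X$. For $\chi\in X$ orthogonal to neither of them, put $\Delta(\chi)=u(\psi,\chi)u(\chi,\phi)u(\phi,\psi)$. This does not depend on the phases of the three vectors.

\begin{lem}\label{lem:triple}
Let $l=\partial(\psi,\phi)$, let $H$ be a hyperplane of $L_\psi$, and consider the $p^2$ neighbours $\chi$ of $\psi$ in $C_H$.
\begin{enumerate}[(i)]
\item If $H\not\supset L_\psi\cap L_\phi$, then none of them is orthogonal to $\phi$, and all have $\partial(\chi,\phi)=l+1$ and $\Delta(\chi)=1$.
\item If $H\supset L_\psi\cap L_\phi$, then one of them is not orthogonal to $\phi$ and has $\partial(\chi,\phi)=l-1$ and $\Delta(\chi)=1$. The other vectors of its basis are orthogonal to $\phi$. The remaining $p(p-1)$ neighbours are not orthogonal to $\phi$ and have $\partial(\chi,\phi)=l$. Summing over these,
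\[
\sum_\chi\Delta(\chi)^w=\al_w-\be_w,\qquad w\in\Z .
\]
If $w$ is exceptional, the summand is constant on each of the $p-1$ bases.
\end{enumerate}
Case (ii) occurs for exactly $[l]$ hyperplanes.
\end{lem}

\begin{proof}
The orthogonal projection of $\phi$ onto $C_H$ is non-zero. It is a joint eigenvector for the Lagrangian $M=H+(L_\phi\cap H^\perp)$, so it is a multiple of some $\phi'\in X_M\cap C_H$. For $\chi\in C_H$ the overlap $\langle\chi,\phi\rangle$ is therefore a fixed non-zero multiple of $\langle\chi,\phi'\rangle$. In case (i) we have $M=L_\psi$ and $\phi'=\psi$. In case (ii) the space $L_\phi\cap H^\perp$ has dimension $n-l+1$, so that $M\neq L_\psi$ and $\phi'$ is a neighbour of $\psi$. The statements on distances now follow from (S2) and (S3), and $\Delta(\chi)$ can be computed with $\phi'$ in place of $\phi$.

It remains to evaluate the sum for one qudit. The Clifford group is then transitive on ordered pairs of neighbours, so we take $\psi=|0\rangle$ and $\phi'=p^{-1/2}\sum_y|y\rangle$. For $p=2$ we find $\Delta(\chi)=e^{\pm\pi i/4}$. The sum is $2\cos(\pi w/4)=\al_w-\be_w$, and the two terms agree if $4$ divides $w$.

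For odd $p$ we have $\chi=p^{-1/2}\sum_y\omega^{cy^2+c'y}|y\rangle$, where $c\neq0$ labels the basis. Write $\sum_y\omega^{y^2}=\gamma\sqrt p$, so that $\gamma^2=\eta(-1)$. Then $\overline{\Delta(\chi)}=\eta(c)\gamma\,\omega^{-c'^2/(4c)}$. If $p$ divides $w$, the $w$-th power does not depend on $c'$, and the conjugate of the sum is $p\gamma^w\sum_c\eta(c)^w$. Otherwise the sum over $c'$ is a Gauss sum, and we obtain $\sqrt p\,\gamma^{w+1}\eta(-w)\sum_c\eta(c)^{w+1}$. In each of the four cases defining $\si$ this equals $\al_w-\be_w$.
\end{proof}

\section{The overlap matrices}\label{sec:overlap}

All matrices in this section are indexed by $X$, and $\circ$ denotes the entrywise product. Let $G(\psi,\phi)=\langle\psi,\phi\rangle$ be the Gram matrix. For $w\in\Z$ and $0\leq k\leq n$ we define the Hermitian matrix $A_k^w$ by
\[
A_k^w(\psi,\phi)=\begin{cases}u(\psi,\phi)^w,&\langle\psi,\phi\rangle\neq0\text{ and }\partial(\psi,\phi)=k,\\0,&\text{otherwise},\end{cases}
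\]
and we put $K^w(z)=\sum_kz^kA_k^w$. By (S2),
\begin{equation}\label{eq:shift}
G\circ K^w(z)=K^{w+1}(p^{-1/2}z),\qquad G^{\circ t}=K^t(p^{-t/2}),\quad t\geq1.
\end{equation}
We call $w$ the \emph{weight}, and we drop it from the notation when it is fixed.

\subsection{The spectrum}
For $c>0$ and $0\leq j\leq d$ let
\begin{equation}\label{eq:mu}
\mu_j^{(d)}(c)=\qb{d}{j}\frac{p^j+cp^{d-j}}{(1+c)\,(-p/c;p)_j\,(-cp;p)_{d-j}}.
\end{equation}
These are the orthogonality weights of the dual $q$-Krawtchouk polynomials. The next lemma is the classical computation of the spectrum of a dual polar graph \cite{Sta}, \cite[\S9.4]{BCN}. Since we need arbitrary parameters, a proof is given in Appendix \ref{app}.

\begin{lem}\label{lem:kraw}
Let $\al,\be>0$. Let $A_0=I,A_1,\dots,A_d$ be Hermitian matrices with $\tr A_k=0$ for $k\geq1$, and put $A_{-1}=A_{d+1}=0$. Assume that for $0\leq k\leq d$
\begin{equation}\label{eq:rec}
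A_1A_k=[k+1]A_{k+1}+(\al-\be)[k]A_k+\al\be\bigl([d]-[k-1]\bigr)A_{k-1}.
\end{equation}
Then the eigenvalues of $A_1$ are $\al[d-j]-\be[j]$, $0\leq j\leq d$, and its spectral projections $E_j$ satisfy
\[
\sum_{k=0}^dz^kA_k=\sum_{j=0}^d(-\al z;p)_{d-j}(\be z;p)_j\,E_j,\qquad \tr E_j=\mu_j^{(d)}(\al/\be)\,\tr I.
\]
\end{lem}

The \emph{levels} of weight $w$ are $j=0,1,\dots,n$ if $w$ is ordinary, and $j=0,\frac12,1,\dots,n$ if $w$ is exceptional. With $c=\al_w/\be_w$ we put
\begin{equation}\label{eq:lambda}
\begin{aligned}
\la_j^w(z)&=(-\al_wz;p)_{n-\ce j}\,(\be_wz;p)_{\fl j},\\
m_j^w&=\begin{cases}\mu_j^{(n)}(c),&w\text{ ordinary},\\
p^{-n}\mu_j^{(n)}(c),&w\text{ exceptional},\ j\in\Z,\\
(1-p^{-n})\mu_{\fl j}^{(n-1)}(c),&w\text{ exceptional},\ j\notin\Z.\end{cases}
\end{aligned}
\end{equation}

\begin{prop}\label{prop:spec}
There are mutually orthogonal projections $E_j^w$, one for each level, with sum $I$ and $E_j^{-w}=\overline{E_j^w}$, such that the following hold.
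\begin{enumerate}[(i)]
\item $K^w(z)=\sum_j\la_j^w(z)E_j^w$ and $\tr E_j^w=Nm_j^w$.
\item On non-orthogonal pairs, $E_j^w$ agrees with a linear combination of the matrices $K^w(p^{e(w)-i}/\be_w)$, $i=0,1,\dots,\ce j$.
\end{enumerate}
In particular all diagonal entries of $E_j^w$ equal $m_j^w$, and $E_0^w/m_0^w$ agrees with $K^w(p^{e(w)}/\be_w)$ on non-orthogonal pairs.
\end{prop}

\begin{proof}
Lemma \ref{lem:triple} shows that for every $w$
\begin{equation}\label{eq:nonorth}
A_1A_k=[k+1]A_{k+1}+(\al-\be)[k]A_k+p^2\bigl([n]-[k-1]\bigr)A_{k-1}\quad\text{on non-orthogonal pairs.}
\end{equation}

\emph{Ordinary $w$.} Let $\psi\perp\phi$, and consider the contribution to $(A_1A_k)(\psi,\phi)$ of the neighbours $\chi$ of $\psi$ in $C_H$. It vanishes if $\phi\perp C_H$. Otherwise $\phi$ projects to a multiple of a stabilizer state $\phi'\in C_H$ orthogonal to $\psi$, and we may take $\psi=|y\rangle$, $\phi'=|y'\rangle$ with $y\neq y'$. All $p^2$ neighbours have the same distance to $\phi$, so the contribution is a multiple of $\sum_\chi(u(\psi,\chi)u(\chi,\phi'))^w$. The Clifford unitary $|j\rangle\mapsto\zeta^j|j\rangle$, $\zeta=e^{2\pi i/D}$, permutes the neighbours up to phases and multiplies each term by $\zeta^{w(y-y')}\neq1$. So the sum is zero.

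Hence \eqref{eq:nonorth} holds on all pairs. Since $\al\be=p^2$, Lemma \ref{lem:kraw} with $d=n$ gives (i). The number $\la_j(p^{-i}/\be)$ is zero for $j>i$ and non-zero for $j=i$, so (ii) follows by inverting a triangular system.

\emph{Exceptional $w$.} Write $W_v\phi=c_v(\phi)\,v\phi$ with $v\phi\in X$ and $|c_v(\phi)|=1$, and define $R_v\delta_\phi=c_v(\phi)^w\delta_{v\phi}$ on $\C^X$. The $R_v$ commute with the $A_k$. Since $D$ divides $w$, they form a representation of $V$, and by (S1) the subspace $\C^{X_L}$ is the regular representation of $V/L$. For $x\in V$ let $S_x$ be the subspace on which $R_v=\omega^{[x,v]}$ for all $v$. It has an orthonormal basis of vectors $\xi_L\in\C^{X_L}$, one for each Lagrangian $L\ni x$, whose entries on $X_L$ have modulus $p^{-n/2}$.

Let $x\in L\cap L'$ and $\partial(L,L')=k$. By (S1) and (S2) the group $V$ is transitive on the $p^{n+k}$ non-orthogonal pairs $(\psi,\phi)\in X_L\times X_{L'}$. The unimodular number
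\[
g(L,L')=p^n\,\overline{\xi_L(\psi)}\,u(\psi,\phi)^w\,\xi_{L'}(\phi)
\]
is invariant under this action, so it does not depend on the pair. Therefore
\begin{equation}\label{eq:sector}
\langle\xi_L,A_k\xi_{L'}\rangle=p^kg(L,L'),
\end{equation}
while $\langle\xi_L,A_l\xi_{L'}\rangle=0$ for $l\neq k$. If $\chi\in X_M$, with $x\in M$, is orthogonal to neither $\psi$ nor $\phi$, then $g(L,M)g(M,L')=\Delta(\chi)^wg(L,L')$.

Let $d=n$ if $x=0$ and $d=n-1$ otherwise. We apply Lemma \ref{lem:triple} to the $[d]$ hyperplanes of $L$ containing $x$, with $l=\partial(L,L')$. Each of the $[l]$ hyperplanes of type (ii) gives one Lagrangian $M\neq L$ at distance $l-1$ from $L'$ with phase $1$, and $p-1$ at distance $l$ whose phases add up to $(\al-\be)/p$. Each of the others gives $p$ Lagrangians at distance $l+1$ with phase $1$. Together with \eqref{eq:sector} this shows that the restrictions of the $A_k$ to $S_x$ satisfy \eqref{eq:rec}, where now $\al\be=p^3$.

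For integer $j$ let $E_j$ be the $j$-th projection of Lemma \ref{lem:kraw} on $S_0$. For $j\notin\Z$ let $E_j$ be the sum over $x\neq0$ of the $\fl j$-th projections on $S_x$. Since $\dim S_0=Np^{-n}$, we obtain (i).

Let $\Pi$ be the projection onto $S_0$. By \eqref{eq:sector}, $\Pi K(z)$ agrees with $p^{-n}K(pz)$ on non-orthogonal pairs. By triangularity, $E_j$ is a combination of the $\Pi K(p^{-i}/\be)$, $0\leq i\leq j$, if $j\in\Z$, and of the $(I-\Pi)K(p^{-i}/\be)$, $0\leq i\leq\fl j$, otherwise. This gives (ii).

Finally, replacing $w$ by $-w$ conjugates $A_k$ and $\Pi$, and leaves $\al$ and $\be$ unchanged.
\end{proof}

\subsection{Multiplication by the Gram matrix}
For a level $j$ of weight $w$ and a level $j'$ of weight $w+1$ put
\[
\tau^w(j,j')=\tr\bigl(E_{j'}^{w+1}(G\circ E_j^w)\bigr).
\]
By the Schur product theorem $\tau^w(j,j')\geq0$. Since $G$ has unit diagonal, $\sum_{j'}\tau^w(j,j')=\tr E_j^w$. So after normalisation $\tau^w$ is a Markov kernel. We show that its transitions never cross.

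\begin{lem}\label{lem:nocross}
If $i<j$, $\tau^w(i,i')\neq0$ and $\tau^w(j,j')\neq0$, then $i'\leq j'$.
\end{lem}

\begin{proof}
Let $\delta_w=1$ if $w$ is ordinary and $\si(w+1)<\si(w)$, and $\delta_w=0$ otherwise. The matrix $G$ vanishes on orthogonal pairs. So by Proposition \ref{prop:spec}(ii), \eqref{eq:shift} and \eqref{eq:sigma}, the matrix $G\circ E_j^w$ is a combination of the matrices
\[
K^{w+1}\bigl(p^{e(w)-l-1/2}/\be_w\bigr)=K^{w+1}\bigl(p^{-l-\delta_w}/\be_{w+1}\bigr),\qquad l=0,1,\dots,\ce j.
\]
By \eqref{eq:lambda} these vanish on every level $j'$ with $\fl{j'}>\ce j+\delta_w$.

For all matrices $M$ and $M'$ we have
\begin{equation}\label{eq:adj}
\tr\bigl(M'(G\circ M)\bigr)=\tr\bigl((\overline G\circ M')M\bigr).
\end{equation}
Taking complex conjugates gives $\tau^w(j,j')=\tau^{-w-1}(j',j)$. Hence $\tau^w(j,j')\neq0$ implies
\[
\fl{j'}\leq\ce j+\delta_w\qquad\text{and}\qquad\fl j\leq\ce{j'}+\delta_{-w-1}.
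\]
By \eqref{eq:sigma} there are three cases. If $w$ and $w+1$ are ordinary, then $\delta_w+\delta_{-w-1}=1$ and $j'\in\{j+\delta_w-1,\,j+\delta_w\}$. If $w+1$ is exceptional, both $\delta$'s vanish, $j$ is an integer and $|j'-j|\leq\frac12$. If $w$ is exceptional, both $\delta$'s vanish, $j'$ is an integer and $\fl j\leq j'\leq\ce j$. In each case the lemma follows.
\end{proof}

We call a matrix \emph{decreasing of weight $w$} if it equals $\sum_jf(j)E_j^w$ with $f$ real and non-increasing.

\begin{prop}\label{prop:mono}
If $M$ is decreasing of weight $w+1$, then $\overline G\circ M$ is decreasing of weight $w$.
\end{prop}

\begin{proof}
Let $M=\sum_{j'}f(j')E_{j'}^{w+1}$. By Proposition \ref{prop:spec}, $\overline G\circ M$ is a combination of the $A_k^w$, and hence of the $E_j^w$. By \eqref{eq:adj} the coefficient of $E_j^w$ is $\sum_{j'}\tau^w(j,j')f(j')/\tr E_j^w$. This is an average of $f$ over the support of $\tau^w(j,\cdot)$, so it is non-increasing in $j$ by Lemma \ref{lem:nocross}.
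\end{proof}

\section{The optimal fidelity}\label{sec:main}

Let $t,r\geq1$. For a quantum channel $\Lambda$ from $t$ to $t+r$ copies of $(\C^p)^{\otimes n}$ put
\[
F_\Lambda(\psi)=\bigl\langle\psi^{\otimes(t+r)},\,\Lambda\bigl(|\psi\rangle\langle\psi|^{\otimes t}\bigr)\psi^{\otimes(t+r)}\bigr\rangle,\qquad
F(t,r)=\max_\Lambda\,\min_{\psi\in X}F_\Lambda(\psi).
\]
We can now state the main theorem. Recall the definitions \eqref{eq:params}, \eqref{eq:mu} and \eqref{eq:lambda}.

\begin{thm}\label{thm:main}
For every prime $p$ and all $n,t,r\geq1$,
\[
F(t,r)=\Bigl(\sum_jm_j^t\sqrt{\la_j^t\bigl(p^{-t/2}\bigr)\,\la_j^t\bigl(p^{-t/2-h(r)}\bigr)}\Bigr)^2,
\]
where the sum runs over the levels of weight $t$. The same number is the largest possible average of $F_\Lambda(\psi)$ over $\psi\in X$.
\end{thm}

\begin{rmk}\label{rmk:period}
For $p=2$ the values $h(1),\dots,h(8)$ are $1,2,3,3,4,4,4,4$, and $h(r+8)=h(r)+4$. Hence for all $n$ and $t$
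\[
F(t,3)=F(t,4),\qquad F(t,5)=F(t,6)=F(t,7)=F(t,8).
\]
The number $r-h(r)$ is the largest dimension of a doubly even binary code of length $r$. Such codes, and the period $8$, are familiar from the theory of Clifford tensor powers \cite{GNW,MG}. Our proof does not use that theory.
\end{rmk}

\begin{rmk}
For $p=2$ and $t\leq3$ only the level $0$ contributes, and
\[
F(t,r)=\prod_{l=1}^{h(r)}\frac{1+2^{2-t-l}}{1+2^{n+2-t-l}}.
\]
For $t+r\leq3$ this is Werner's value. On the other hand $F(3,1)=5/(2^n+4)$, which exceeds Werner's value $4/(2^n+3)$.
\end{rmk}

The proof of Theorem \ref{thm:main} occupies Subsections \ref{ss:cloner} and \ref{ss:upper}. From now on the weight is $t$ unless indicated otherwise, and we put
\[
h=h(r),\qquad z=p^{-t/2},\qquad z'=zp^{-h},\qquad b=\tfrac12\bigl(t-\si(t)\bigr).
\]
Then $b$ is a non-negative integer, $\be z=p^{-b}$ and $\al z=p^{2-h(t)}$. So all $\la_j(z)$ and $\la_j(z')$ are non-negative, and $\la_j(z)>0$ if and only if $\fl j\leq b$. For these $j$ we have
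\begin{equation}\label{eq:rho}
\rho_j=\frac{\la_j(z')}{\la_j(z)}=\prod_{l=1}^h\frac{(1+\al zp^{-l})(1-p^{-b-l})}{(1+y_jp^{-l})(1-p^{\fl j-b-l})},\qquad y_j=\al z\,p^{\,n-\ce j}.
\end{equation}
Note that $\rho_j$ is positive and increases with $j$. We write
\[
P=K^t(z),\qquad Q=K^t(z'),\qquad B=\sum_jm_j\sqrt{\la_j(z)\la_j(z')}.
\]
Negative powers of positive semidefinite matrices are taken on their range. Let $Y_0$ be the linear map $\delta_\psi\mapsto\psi^{\otimes t}$ on $\C^X$, so that $Y_0^*Y_0=P$.

\subsection{The cloner}\label{ss:cloner}
We describe the channel through Gram matrices, in the spirit of \cite{CJW}. The matrix $E_0^{-r}/m_0^{-r}$ is positive semidefinite with unit diagonal, so it is the Gram matrix of unit vectors $\nu_\psi$, $\psi\in X$, in an ancilla space. By Proposition \ref{prop:spec} and \eqref{eq:shift},
\begin{equation}\label{eq:Q}
G^{\circ(t+r)}\circ\frac{E_0^{-r}}{m_0^{-r}}=K^t\bigl(p^{-(t+r)/2+e(r)-\si(r)/2}\bigr)=Q.
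\end{equation}
Hence the map $Y_1:\delta_\psi\mapsto\psi^{\otimes(t+r)}\otimes\nu_\psi$ satisfies $Y_1^*Y_1=Q$.

\begin{prop}\label{prop:cloner}
The operator $U=Y_1Q^{-1/2}P^{-1/2}Y_0^*$ is isometric on the span of the vectors $\psi^{\otimes t}$. Any channel $\Lambda$ that acts on this span by applying $U$ and discarding the ancilla satisfies $F_\Lambda(\psi)\geq B^2$ for all $\psi\in X$.
\end{prop}

\begin{proof}
The matrices $P$ and $Q$ commute, and the range of $P$ lies in that of $Q$. So $U^*U=Y_0P^{-1}Y_0^*$, which is the projection onto the range of $Y_0$. Moreover $Y_1^*UY_0=Q^{1/2}P^{1/2}$, and by Proposition \ref{prop:spec} every diagonal entry of this matrix equals $B$. Thus $\langle\psi^{\otimes(t+r)}\otimes\nu_\psi,U\psi^{\otimes t}\rangle=B$, and discarding the ancilla does not decrease the fidelity.
\end{proof}

\subsection{The upper bound}\label{ss:upper}

\begin{prop}\label{prop:upper}
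For every channel $\Lambda$, the average $\bar F$ of $F_\Lambda(\psi)$ over $\psi\in X$ is at most $B^2$.
\end{prop}

\begin{proof}
Let $T$ be a Stinespring isometry for $\Lambda$, and put $\xi_\psi=(\langle\psi|^{\otimes(t+r)}\otimes1)\,T\psi^{\otimes t}$. Then $F_\Lambda(\psi)=\|\xi_\psi\|^2$. Let $\Gamma$ be the Gram matrix of the $\xi_\psi$, and let $Y:\delta_\psi\mapsto\psi^{\otimes(t+r)}\otimes\xi_\psi$. We have
\[
\tr\Gamma=N\bar F=\tr(Y^*TY_0),\qquad Y^*Y=G^{\circ(t+r)}\circ\Gamma.
\]
Consider
\[
M=\sum_{\fl j\leq b}\rho_j^{-1/2}E_j.
\]
It has the same range as $P$, and $\tr(M^{-1}P)=\tr(MQ)=NB$. Since $Y_0=Y_0M^{-1/2}M^{1/2}$, the Cauchy--Schwarz inequality and \eqref{eq:adj} give
\begin{equation}\label{eq:CS}
(N\bar F)^2\leq\tr(M^{-1}P)\,\tr(MY^*Y)=NB\,\tr(M'\Gamma),\qquad M'=\overline G^{\,\circ(t+r)}\circ M.
\end{equation}
By \eqref{eq:rho}, $M$ is decreasing of weight $t$. Applying Proposition \ref{prop:mono} $t+r$ times, we see that $M'$ is decreasing of weight $-r$. So its largest eigenvalue is the one on level $0$. By \eqref{eq:adj} and \eqref{eq:Q} this eigenvalue is
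\[
\frac{\tr(M'E_0^{-r})}{Nm_0^{-r}}=\frac{\tr(MQ)}{N}=B.
\]
Since $\Gamma$ is positive semidefinite, $\tr(M'\Gamma)\leq BN\bar F$. Now \eqref{eq:CS} yields $\bar F\leq B^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cloner} there is a channel whose fidelity is at least $B^2$ on every stabilizer state. By Proposition \ref{prop:upper} no channel exceeds $B^2$ on average. So the optimal worst-case and average fidelities both equal $B^2$.
\end{proof}

\subsection{The threshold}
We now estimate $F(t,r)$ with constants that are independent of $p$, $n$, $t$ and $r$. Put $\pi_j=m_j\la_j(z)$ and $\pi_j'=m_j\la_j(z')$. These are probability distributions, because $P$ and $Q$ have unit diagonal, and $B=\sum_j\pi_j\sqrt{\rho_j}$. The eigenvalue of $A_1$ on level $j$ is $\theta_j=\al[n-\ce j]-\be[\fl j]$. Computing $\tr(A_1P)$ and $\tr(A_1Q)$ we find
\begin{equation}\label{eq:mean}
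\sum_j\pi_j\theta_j=\kappa z,\qquad\sum_j\pi_j'\theta_j=\kappa z'.
\end{equation}

\begin{cor}\label{cor:bounds}
With $\Phi$ as in \eqref{eq:Phi} we have $\frac25\Phi(t,r)\leq F(t,r)\leq17\,\Phi(t,r)$. If $t\geq n+1$, then
\[
2^{-7}p^{\,n+1-t}\leq1-F(t,r)\leq2p^{\,n+1-t}.
\]
\end{cor}

\begin{proof}
If $\fl j\leq b$, then $\ce j\leq b+e(t)$, so that $y_j\geq p^{n+2-t}$. Since $\al z\leq p$, \eqref{eq:rho} gives
\[
\rho_j\leq\Phi\,\prod_{l\geq0}(1+2^{-l})\prod_{l\geq1}(1-2^{-l})^{-1}\leq17\,\Phi,
\]
and hence $F\leq17\,\Phi$.

For the same $j$ we have $y_j\leq(p-1)z\theta_j+\al z+1$. By \eqref{eq:mean}, the mean $\bar y$ of $y_j$ under $\pi$ is at most $p^{n+2-t}+\al z+1$. Moreover $\rho_j\geq\prod_l(1+\al zp^{-l})/(1+y_jp^{-l})$, and the square root of this product is convex in $y_j$. By Jensen's inequality
\[
F\geq\prod_{l=1}^h\frac{1+\al zp^{-l}}{1+\bar yp^{-l}}\geq\Phi\,\prod_{l\geq1}(1+2^{-l})^{-1}\geq\tfrac25\Phi.
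\]

Let $\kappa_k$ be the number of states at distance $k$ from $\psi$ and not orthogonal to it. Lemma \ref{lem:triple} gives $[k]\kappa_k=p^2([n]-[k-1])\kappa_{k-1}$, so that $\kappa_k=\qb nkp^{k(k+3)/2}$. The square-root measurement \cite{HW} identifies each $\psi$ from $t$ copies with probability $P^{1/2}(\psi,\psi)^2$. By Jensen's inequality and the $q$-binomial theorem, this probability is
\begin{equation}\label{eq:pgm}
\Bigl(\sum_j\pi_j\la_j(z)^{-1/2}\Bigr)^2\geq\frac{N}{\tr P^2}=\frac1{\sum_k\kappa_kp^{-kt}}=\frac1{(-p^{2-t};p)_n}\geq1-2p^{\,n+1-t}.
\end{equation}
Preparing $t+r$ copies of the outcome gives the upper bound for $1-F$.

For the lower bound we use a second moment argument, as is done for learning in \cite{CCLW}. Let $t\geq n+1$. Then $\al z\leq1$, $\be z\leq1$ and $p^{n+1-t}\leq\kappa z^2\leq2$. By \eqref{eq:nonorth} with $k=1$,
\[
\sum_j\pi_j\theta_j^2=\frac{\tr(A_1^2P)}N=\kappa+(\al-\be)z\kappa+[2]\kappa_2z^2\leq\kappa(2+\kappa z^2)\leq4\kappa,
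\]
and the same bound holds for $\pi'$. Since $z'\leq z/2$, \eqref{eq:mean} and the Cauchy--Schwarz inequality give
\[
\tfrac12\kappa z\leq\sum_j\Bigl(\sqrt{\pi_j}-\sqrt{\pi_j'}\Bigr)\Bigl(\sqrt{\pi_j}+\sqrt{\pi_j'}\Bigr)\theta_j\leq\sqrt{2(1-B)}\cdot4\sqrt\kappa.
\]
Therefore $1-F\geq1-B\geq2^{-7}\kappa z^2\geq2^{-7}p^{n+1-t}$.
\end{proof}

In particular, for fixed $p$ and $r$ the fidelity $F(n-s,r)$ is of order $p^{-h(r)s}$, uniformly in $0\leq s<n$.

\begin{cor}\label{cor:sample}
Let $0<\varepsilon\leq\frac12$ and $r\geq1$. The least $t$ for which some channel makes $t+r$ copies of every stabilizer state from $t$ copies with error at most $\varepsilon$ satisfies
\[
n+\log_p(1/\varepsilon)-11\leq t\leq n+\log_p(1/\varepsilon)+3.
\]
This holds whether the error is the infidelity or the trace distance.
\end{cor}

\begin{proof}
The trace distance to a pure state is at least the infidelity. For $t=n+2+\ce{\log_p(1/\varepsilon)}$, measuring and preparing has trace distance error at most $\varepsilon$ by \eqref{eq:pgm}.

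Conversely, let $F(t,r)\geq1-\varepsilon$. For $t\geq n+1$ the claim follows from Corollary \ref{cor:bounds}. For $t\leq n$ we have $F(t,r)\leq F(n+1,r)$, since surplus copies can be passed on unchanged. So $\varepsilon\geq2^{-7}$. Also $\frac12\leq17/(1+p^{n+1-t})$, so that $t\geq n-4$. These two inequalities give the claim.
\end{proof}

Although Theorem \ref{thm:main} involves the residue class of $t$, the limit in the critical window does not.

\begin{cor}\label{cor:curve}
Fix $p$, $r$ and $s\in\Z$, and put $q=1/p$. Then
\[
\lim_{n\to\infty}\sqrt{F(n-s,r)}=\sum_{i=0}^\infty\frac{(1+q^{s+2+2i})\,q^{i(s+2)+i(3i-1)/2}}{(q;q)_i\,(-q^{s+2+i};q)_\infty}\prod_{l=1}^{h(r)}\frac1{\sqrt{(1+q^{\,l-s-i-2})(1-q^{\,i+l})}}.
\]
\end{cor}

\begin{proof}
Let $t=n-s$. If $t$ is exceptional, the integer levels have total mass $p^{-n}$ under $\pi$, by Lemma \ref{lem:kraw} applied to $S_0$. Since $\rho_j\leq17$ we may discard them. For the remaining levels, and for all levels if $t$ is ordinary, write $d=n-e(t)$ and $k=\fl j=b-i$. Then $y_j=p^{s+2+i}$. Put $c=\al/\be\leq p$, so that $\al z=cp^{-b}$. Cancelling common factors in \eqref{eq:mu} and \eqref{eq:lambda} gives
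\[
\mu_k^{(d)}(c)\,\la_j(z)=\frac{(q;q)_d\,(q;q)_b\,(-cq^{k+1};q)_i}{(q;q)_k\,(q;q)_{d-k}\,(q;q)_i}\;\frac{(1+q^{s+2+2i})\,q^{i(s+2)+i(3i-1)/2}}{(-q^{s+2+i};q)_{b+1}}.
\]
The first factor is bounded uniformly. For fixed $i$ it tends to $1/(q;q)_i$, because $b$, $k$ and $d-k$ tend to infinity. In \eqref{eq:rho} both $\al z$ and $p^{-b}$ tend to zero. The result follows by dominated convergence in $B=\sum_j\pi_j\sqrt{\rho_j}$.
\end{proof}

\begin{rmk}
For qubits and one additional copy, the limiting fidelities at $t=n-1$, $n$ and $n+1$ are approximately $0.36$, $0.56$ and $0.76$. Letting $h(r)\to\infty$ at $t=n$ gives approximately $0.176$, in agreement with the identification probability found in \cite{HL}.
\end{rmk}

\appendix

\section{Proof of Lemma \ref{lem:kraw}}\label{app}

By \eqref{eq:rec} there are polynomials $f_k$ of degree $k$ with $A_k=f_k(A_1)$ for $k\leq d$ and $f_{d+1}(A_1)=0$. Let $\la(z)=\sum_{k=0}^da_kz^k$ with $a_0=1$. Multiplying the recurrence by $z^k$ and summing, we see that $a_k=f_k(\theta)$ for all $k\leq d$ and $f_{d+1}(\theta)=0$ hold if and only if
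\[
(1+\al z)(1-\be z)\,\la(pz)=\Bigl(1+\bigl((p-1)\theta+\al-\be\bigr)z-\al\be p^dz^2\Bigr)\la(z).
\]
The polynomial $\la_j(z)=(-\al z;p)_{d-j}(\be z;p)_j$ satisfies
\[
(1+\al z)(1-\be z)\,\la_j(pz)=(1+\al p^{d-j}z)(1-\be p^jz)\,\la_j(z),
\]
which is this equation for $\theta=\al[d-j]-\be[j]$. These $d+1$ numbers are distinct, so they are all the roots of $f_{d+1}$. This proves $\sum_kz^kA_k=\sum_j\la_j(z)E_j$, where some $E_j$ might a priori be zero.

Taking traces gives $\sum_j\la_j(z)\tr E_j=\tr I$. The $\la_j$ are linearly independent, as one sees by evaluating at $z=p^{-i}/\be$. After rescaling $z$ it therefore suffices to prove
\[
\sum_{j=0}^d\mu_j^{(d)}(c)\,\ell_j^{(d)}=1,\qquad\text{where}\quad\ell_j^{(d)}=(-cz;p)_{d-j}(z;p)_j.
\]
This is clear for $d=0$. For the induction step we substitute
\[
(p^j+cp^{d-j})\,\ell_j^{(d)}=p^j\,\ell_j^{(d+1)}+cp^{d-j}\,\ell_{j+1}^{(d+1)}.
\]
The resulting coefficient of $\ell_j^{(d+1)}$, multiplied by $(1+c)(-p/c;p)_j(-cp;p)_{d+1-j}$, is
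\[
\qb djp^j(1+cp^{d+1-j})+\qb d{j-1}p^{d+1-j}(c+p^j)=\qb{d+1}j\bigl(p^j+cp^{d+1-j}\bigr),
\]
by the two Pascal rules for Gaussian binomial coefficients. So this coefficient is $\mu_j^{(d+1)}(c)$. Since all $\mu_j^{(d)}(c)$ are positive, no $E_j$ is zero. \qed

\end{document}
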